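\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Most actions are almost free: a short proof]{A short proof that most actions on regular trees are almost free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a countable group of automorphisms of a regular tree of degree at least $3$, in which each nontrivial element fixes finitely many vertices. Ab\'ert and Glasner proved that adjoining a Haar-random automorphism almost surely preserves this property and produces the free product $\Gamma*\Z$. We give a short, self-contained proof.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 3$, write $T$ for the $d$-regular tree, and put $A=\Aut(T)$. Under pointwise convergence $A$ is a second countable locally compact group. We denote by $\mu$ a left Haar measure on $A$. This measure is infinite, and ``almost every'' means outside a $\mu$-null set.

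\begin{defn}
The action of a subgroup $\Gamma\le A$ is \emph{almost free} if the identity is the only element of $\Gamma$ that fixes infinitely many vertices.
\end{defn}

This note gives a short proof of the following theorem of Ab\'ert and Glasner \cite{AG}, and of its corollary.

\begin{thm}[Main theorem]
Suppose that the countable group $\Gamma\le A$ acts almost freely. For almost every $a\in A$, the natural map $\Gamma*\Z\to\langle\Gamma,a\rangle$ is an isomorphism and the action of $\langle\Gamma,a\rangle$ is almost free.
\end{thm}

\begin{cor}
For $\mu^n$-almost every $(a_1,\ldots,a_n)\in A^n$, the elements $a_1,\ldots,a_n$ form a basis of a free group whose action on $T$ is almost free.
\end{cor}

The rooted counterpart is due to Ab\'ert and Vir\'ag \cite[Section 4]{AV}. In a rooted tree, distinct vertices of one level have disjoint subtrees below them, and this makes the restriction of a word to a deep subtree a product of independent factors. Fari\~na-Asategui and Radi \cite{FR} have carried that argument over to a class of branch groups. In the unrooted tree, where random subgroups can be dense \cite{AGgen}, the subtrees may be nested and the factors are no longer independent.

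To our knowledge, the only earlier proof of the main theorem is the one in \cite{AG}. It describes Haar measure through the local permutation cocycle of an edge coloring, conditions on the trace of an edge under a word, and enumerates the vertices of a subtree. For each vertex it then builds an action of a symmetric group on the conditioned space, to show that the local permutation there is independent of the earlier ones.

We replace these steps by an identity and a count. Changing $a$ to $ka$ multiplies the value of a word by conjugates of $k^{\pm1}$, and the conjugating elements do not depend on $k$. If $k$ is supported on a half-tree, so is each conjugate. We arrange that one conjugate occupies a half-tree $Y$ and that each of the others lies outside $Y$ or strictly deeper inside it. The deeper copies cannot affect the first level at which two choices of $k$ differ. So the product, restricted to $Y$, is an isometric function of $k$. It is therefore a bijection at each finite depth, and preserves Haar measure. No coloring, cocycle, trace or conditioning on the trace is needed, and the theory of branching processes is replaced by one inequality.

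\subsection*{Remark}
Several ideas are borrowed. The use of shorter words to separate the occurrences of a generator comes from \cite[Proposition 4.1]{AV}. The plan of perturbing $a$ in an innermost half-tree, in order to show that a word is Haar-random on a subtree, comes from \cite{AG}. Lemma~\ref{sec:one} is known; see Odoni \cite{Od} and \cite[Corollary 2.7]{AV}. Identity \eqref{eq:fox} is the usual expansion behind the Fox derivative \cite{Fox}. That an isometry perturbed by contractions remains an isometry is the principle of Hensel's lemma; for its connection with Haar measure see \cite[Theorem 1.1]{KLPS} and \cite[Section 4.8]{Be}. The contribution of this note is to combine the last two ideas in Lemma~\ref{sec:isometry}, which takes the place of the cocycle analysis in \cite[Sections 2.5--2.11 and 3.10--3.16]{AG}. None of the cited results is assumed below.

\subsection*{Organization of the paper}
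Section~\ref{sec:notation} fixes notation and treats a single random automorphism of a half-tree. Section~\ref{sec:proof} proves the theorem and the corollary. Each lemma is cited by the number of its subsection.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Half-trees}\label{sec:half}
Automorphisms act on the left, and subtrees are identified with their vertex sets. Deleting an edge of $T$ leaves two components, called \emph{half-trees}. The deleted edge is the \emph{boundary edge} of such a component $Y$, and its endpoint in $Y$ is the \emph{root} of $Y$. The \emph{level} of a vertex in $Y$ is its distance from the root. Thus $Y$ is a rooted tree in which every vertex has $q=d-1\ge2$ children.

If $T$ is hung from a vertex $o\notin Y$, then $Y$ consists of its root and all descendants of that root. Two facts follow.
\begin{itemize}
\item Two half-trees that miss a common vertex are nested or disjoint.
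\item If $Y'\subsetneq Y$ are half-trees, each vertex of $Y'$ has strictly greater level in $Y$ than in $Y'$.
\end{itemize}

\subsection{The group of a half-tree}\label{sec:group}
Let $K_Y\le A$ be the compact group of automorphisms that fix every vertex outside $Y$, and let $\nu_Y$ be its Haar probability measure. We identify $K_Y$ with the automorphism group of the rooted tree $Y$. Any $g\in A$ with $gY=Y$ then has a restriction $g|_Y\in K_Y$.

For $k,l\in K_Y$ write $k\equiv_r l$ if $k$ and $l$ agree on levels $0,\ldots,r$ of $Y$. This is congruence modulo an open normal subgroup, whose finite index depends only on $q$ and $r$. The relation $\equiv_0$ always holds. The classes of all the relations $\equiv_r$ form a base for the topology, so $\nu_Y$ is the only Borel probability measure that, for each $r$, gives equal mass to all classes of $\equiv_r$.

\subsection{One random element}\label{sec:one}
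\begin{lem}
For every half-tree $Y$, $\nu_Y$-almost every $k\in K_Y$ fixes only finitely many vertices of $Y$.
\end{lem}

\begin{proof}
Let $p$ be the probability that $k$ fixes infinitely many vertices of $Y$. It is the same for all half-trees. Let $Y_1,\ldots,Y_q\subset Y$ be the half-trees rooted at the children of the root, and let $E_i$ be the event that $k$ fixes infinitely many vertices of $Y_i$. The permutation of the $Y_i$ induced by $k$ is uniform. Given this permutation, the restrictions of $k$ to those $Y_i$ that it preserves are independent and Haar distributed, since $\nu_Y$ is invariant under $K_{Y_1}\times\cdots\times K_{Y_q}$. Hence $\nu_Y(E_i)=p/q$ and $\nu_Y(E_1\cap E_2)=p^2/(q(q-1))$. Therefore
\[
p=\nu_Y\Bigl(\bigcup_i E_i\Bigr)\le\sum_i\nu_Y(E_i)-\nu_Y(E_1\cap E_2)=p-\frac{p^2}{q(q-1)},
\]
and $p=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

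\subsection{Bad words}
Let $t$ generate the factor $\Z$ of $\Gamma*\Z$. A \emph{word} is a finite string $w$ of letters from $\Gamma\cup\{t,t^{-1}\}$, and $w(a)\in A$ is its value at $t=a$. Call $w$ \emph{bad for $a$} if it represents a nontrivial element of $\Gamma*\Z$ and $w(a)$ fixes infinitely many vertices. A nontrivial relation $w(a)=1$ is a special case. So both assertions of the theorem hold for $a$ if no word is bad for $a$. We shall cover the set of those $a$ that have a bad word by countably many null sets.

\subsection{Perturbing the generator}
Let $t^{\eps_1},\ldots,t^{\eps_m}$ be the occurrences of $t^{\pm1}$ in a word $w$, from left to right. Let $u_j$ be the prefix of $w$ that ends just before the $j$th occurrence if $\eps_j=1$, and just after it if $\eps_j=-1$. Given $a\in A$, put
\[
g_j=u_j(a)\qquad(1\le j\le m).
\]
Replacing $a$ by $ka$, and hence $a^{-1}$ by $a^{-1}k^{-1}$, inserts $k^{\eps_j}$ after the prefix $u_j$. Thus for every $k\in A$,
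\begin{equation}\label{eq:fox}
w(ka)=(g_1k^{\eps_1}g_1^{-1})\cdots(g_mk^{\eps_m}g_m^{-1})\,w(a).
\end{equation}
If $k\in K_Z$ for a half-tree $Z$, the $j$th factor lies in $K_{g_jZ}$.

\begin{defn}
For a word $w$ and half-trees $Y,Z$, let $N(w,Y,Z)$ be the set of $a\in A$ such that
\begin{enumerate}
\item[(a)] $w(a)$ preserves $Y$ and fixes infinitely many of its vertices;
\item[(b)] $g_JZ=Y$ for some index $J$, and for each $j\ne J$ the half-tree $g_jZ$ is disjoint from $Y$ or properly contained in $Y$.
\end{enumerate}
\end{defn}

There are countably many such sets, since $\Gamma$ is countable. They are Borel, since $a\mapsto u(a)x$ is locally constant for every word $u$ and vertex $x$.

\subsection{Choosing the half-trees}\label{sec:cover}
\begin{lem}
If some word is bad for $a$, then $a$ belongs to one of the sets $N(w,Y,Z)$.
\end{lem}

\begin{proof}
Let $w$ be a shortest bad word for $a$. Then $m\ge1$, because $\Gamma$ acts almost freely. For $i<j$ write $u_j=u_iv$, where $v$ is a subword of $w$. This subword is empty only if $w$ contains $t^{-1}t$, and is all of $w$ only if $w=tw't^{-1}$. Either case would give a shorter bad word, so $v$ is nonempty and shorter than $w$. It is also nontrivial in $\Gamma*\Z$, or we could delete it from $w$. By minimality, $v(a)=g_i^{-1}g_j$ fixes only finitely many vertices. Equivalently, $g_i^{-1}$ and $g_j^{-1}$ agree at only finitely many vertices.

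Take a vertex $o$ fixed by $w(a)$. Choose a ball about $o$ that contains $g_1o,\ldots,g_mo$ and every vertex at which two of $g_1^{-1},\ldots,g_m^{-1}$ agree. Its complement is a finite union of half-trees. One of these, $Y$, contains infinitely many fixed vertices of $w(a)$. The path from $o$ to such a vertex is fixed pointwise and crosses the boundary edge of $Y$. Hence $w(a)Y=Y$, and (a) holds.

By the choice of the ball, the half-trees $g_1^{-1}Y,\ldots,g_m^{-1}Y$ have distinct roots and all miss $o$. So they are distinct, and any two are nested or disjoint. Let $Z=g_J^{-1}Y$ be minimal among them under inclusion. For $j\ne J$, the half-tree $Z$ is disjoint from $g_j^{-1}Y$ or properly contained in it. Applying $g_j$ gives (b).
\end{proof}

\subsection{The isometry}\label{sec:isometry}
\begin{lem}
Let $a\in N(w,Y,Z)$. Then $w(ka)$ preserves $Y$ for every $k\in K_Z$, and the map
\[
f\colon K_Z\to K_Y,\qquad f(k)=w(ka)|_Y,
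\]
carries $\nu_Z$ to $\nu_Y$.
\end{lem}

\begin{proof}
The factor $g_jk^{\eps_j}g_j^{-1}$ is supported on $g_jZ$, so by (b) it preserves $Y$. Let $f_j(k)\in K_Y$ be its restriction. By \eqref{eq:fox} and (a), $w(ka)$ preserves $Y$ and
\[
f(k)=f_1(k)\cdots f_m(k)\cdot w(a)|_Y .
\]
For $k,l\in K_Z$ and $r\ge0$ we have
\begin{align}
k\equiv_r l\ &\Longleftrightarrow\ f_J(k)\equiv_r f_J(l),\label{eq:top}\\
k\equiv_r l\ &\Longrightarrow\ f_j(k)\equiv_{r+1}f_j(l)\qquad(j\ne J).\label{eq:deep}
\end{align}
Statement \eqref{eq:top} holds because $g_J\colon Z\to Y$ is an isomorphism of rooted trees and inversion respects $\equiv_r$. In \eqref{eq:deep}, if $g_jZ$ is disjoint from $Y$ then $f_j(k)=f_j(l)=1$. If $g_jZ\subsetneq Y$, then $f_j(k)$ and $f_j(l)$ agree outside $g_jZ$ and on levels $0,\ldots,r$ of $g_jZ$, and every remaining vertex has level at least $r+2$ in $Y$.

Now let $k\ne l$, and let $r$ be the largest integer with $k\equiv_r l$. Modulo $\equiv_{r+1}$, the products $f(k)$ and $f(l)$ differ in the $J$th factor and in no other, so they differ. Modulo $\equiv_r$, all their factors agree. Thus $r$ is also the largest integer with $f(k)\equiv_r f(l)$.

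It follows that $f$ is continuous and, for every $r$, induces a well-defined injection from the $\equiv_r$-classes of $K_Z$ to those of $K_Y$. These two finite sets have the same size, so the injection is a bijection. Hence $f_*\nu_Z$ gives equal mass to all $\equiv_r$-classes of $K_Y$, and $f_*\nu_Z=\nu_Y$.
\end{proof}

\subsection{Averaging over the perturbation}
Fix $N=N(w,Y,Z)$ and put
\[
h(a)=\nu_Z\{k\in K_Z : ka\in N\}\qquad(a\in A).
\]
Suppose that $a\in N$. By Lemmas~\ref{sec:isometry} and~\ref{sec:one}, for $\nu_Z$-almost every $k$ the element $w(ka)$ fixes only finitely many vertices of $Y$, and so $ka\notin N$. Thus $h$ vanishes on $N$. But $h$ is constant on each coset $K_Za$, and is zero on any coset that misses $N$. So $h$ vanishes everywhere. Left invariance of the $\sigma$-finite measure $\mu$ and Fubini's theorem now give
\[
\mu(N)=\int_{K_Z}\mu(k^{-1}N)\,d\nu_Z(k)=\int_A h(a)\,d\mu(a)=0 .
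\]
By Lemma~\ref{sec:cover}, every $a$ that has a bad word lies in one of these countably many null sets. This proves the main theorem. \qed

\subsection{Proof of the corollary}
The set of tuples in $A^n$ at which some nontrivial element of the free group $F_n$ takes a value with infinitely many fixed vertices is Borel. We show by induction that it is null; for $n=0$ it is empty. For $n\ge1$ and almost every $(a_1,\ldots,a_{n-1})$, the group $\Gamma=\langle a_1,\ldots,a_{n-1}\rangle$ is free on these generators and acts almost freely. The main theorem shows that the slice of our set over such a tuple is null, and Fubini's theorem completes the induction. \qed

\end{document}
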